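\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title[Quotient singularities and a cotangent sum]{Quotient singularities, eta~invariants, and a single cotangent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two formulas of Lock and Viaclovsky for the non-cyclic finite subgroups $\Gamma\subset\SO(4)$ acting freely on $S^3$:
\begin{itemize}
\item (i) the formula for the eta invariant of the signature complex on $S^3/\Gamma$;
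\item (ii) the formula for the contribution of an orbifold point of type $\Gamma$ to the index of the self-dual deformation complex.
\end{itemize}
Both follow from one identity, obtained by averaging the addition formula for the cotangent over the scalar matrices in $\Gamma$. No auxiliary orbifold, twistor theory, or reciprocity law is needed.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns two invariants of an isolated singularity $\RR^4/\Gamma$, where $\Gamma\subset\SO(4)$ is finite and acts freely on $S^3$. For non-cyclic $\Gamma$, Lock and Viaclovsky determined them in \cite[Theorems 1.3 and 1.6]{LV16} by testing index theorems on specially constructed orbifolds. We compute them directly from the group. The applications and gluing constructions of \cite{LV16} are not revisited.

We begin with the groups. Identify $\RR^4$ with $\CC^2$, with the complex orientation, and write $\overline{\Gamma}$ for the conjugate of $\Gamma$ by a reflection. Up to conjugation in $\SO(4)$, the non-cyclic finite groups acting freely on $S^3$ are the groups $\Gamma\subset\U(2)$ of Table~\ref{groups} and the corresponding $\overline{\Gamma}$; see \cite{Scott}. The notation is as follows.
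\begin{itemize}
\item $L(q,p)$ is generated by ${\rm diag}(e^{2\pi i/p},e^{2\pi iq/p})$, and $Z=L(1,2m)$ is the group of scalar matrices of order $2m$.
\item $D^*_{4n}$ (with $n\geq 2$), $T^*$, $O^*$, $I^*$ are the binary polyhedral subgroups of $\SU(2)$. The product $Z\cdot P^*$ is written $\phi(L(1,2m)\times P^*)$ in \cite{LV16}.
\item $\mathfrak{I}^2_{m,n}$ is generated by $Z$, the cyclic subgroup of order $2n$ in $D^*_{4n}$, and $e^{\pi i/(2m)}\sigma$, where $\sigma\in D^*_{4n}$ lies outside that subgroup.
\item $\mathfrak{I}^3_m$ is generated by $Z$, $D^*_8$, and $e^{\pi i/(3m)}\sigma$, where $\sigma\in T^*\setminus D^*_8$.
\end{itemize}

\begin{table}[ht]
\caption{The non-cyclic groups $\Gamma\subset\U(2)$. The order is $4mh$.}
\label{groups}
\renewcommand\arraystretch{1.25}
\begin{tabular}{lllll}
\hline
$\Gamma$ & Conditions & $h$ & $(p_1,p_2,p_3)$ & $(q_1,q_2,q_3)$\\
\hline\hline
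$Z\cdot D^*_{4n}$ & $(m,2n)=1$ & $n$ & $(2,2,n)$ & $(1,1,m)$\\
$\mathfrak{I}^2_{m,n}$ & $m$ even, $(m,n)=1$ & $n$ & $(2,2,n)$ & $(1,1,m)$\\
$Z\cdot T^*$ & $(m,6)=1$ & $6$ & $(2,3,3)$ & $(1,m,m)$\\
$\mathfrak{I}^3_m$ & $(m,6)=3$ & $6$ & $(2,3,3)$ & $(1,1,2)$\\
$Z\cdot O^*$ & $(m,6)=1$ & $12$ & $(2,3,4)$ & $(1,m,m)$\\
$Z\cdot I^*$ & $(m,30)=1$ & $30$ & $(2,3,5)$ & $(1,m,m)$\\
\hline
\end{tabular}
\end{table}

Each $q_i$ is to be read modulo $p_i$. The last two columns are explained in Section~\ref{hopf}.

\subsection{Eta invariants}
Every $\gamma\in\SO(4)$ is conjugate in $\SO(4)$ to some ${\rm diag}(e^{i\theta_1},e^{i\theta_2})$. With the sign convention of \cite{LV16}, the eta invariant of the signature complex is the Atiyah--Patodi--Singer sum \cite{APS}
\begin{align}
\label{etadef}
\eta(S^3/\Gamma)=\frac{1}{|\Gamma|}\sum_{\gamma\neq 1}K(\gamma),\qquad K(\gamma)=\cot\frac{\theta_1}{2}\cot\frac{\theta_2}{2}.
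\end{align}
We abbreviate $\eta(S^3/L(q,p))$ to $\eta(q,p)$.

\begin{theorem}[Lock--Viaclovsky]
\label{eta_theorem}
For every $\Gamma$ in Table~\ref{groups},
\begin{align}
\label{etaformula}
\eta(S^3/\Gamma)=\frac{2}{3}\cdot\frac{2m^2+1}{|\Gamma|}-1+\mathcal{A}_\Gamma,\qquad \mathcal{A}_\Gamma=-\sum_{i=1}^3\eta(q_i,p_i),
\end{align}
and $\eta(S^3/\overline{\Gamma})=-\eta(S^3/\Gamma)$. Explicitly:
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|l|c|l|}
\hline
\Gamma&\mathcal{A}_\Gamma&\text{\rm Congruences}\\\hline\hline
Z\cdot D^*_{4n},\ \mathfrak{I}^2_{m,n}&-\eta(m,n)&\\\hline
Z\cdot T^*&\mp 4/9&m\equiv\pm1\bmod 6\\\hline
\mathfrak{I}^3_m&0&\\\hline
Z\cdot O^*&\mp 13/18&m\equiv\pm1\bmod 12\\
&\mp 5/18&m\equiv\pm5\bmod 12\\\hline
Z\cdot I^*&\mp 46/45&m\equiv\pm1\bmod 30\\
&\mp 2/9&m\equiv\pm7,\pm13\bmod 30\\
&\mp 26/45&m\equiv\pm11\bmod 30\\\hline
\end{array}
\]
\end{theorem}

The proof in \cite{LV16} applies the orbifold signature theorem to a weighted projective space and to its quotient by $\Gamma$, whose singularities are taken from \cite{LV19}. Earlier, Ouyang \cite{Ouyang} found eta invariants of geometric Seifert manifolds from a formula for circle bundles over $2$-orbifolds. Closest to our approach is the work of Wright \cite{Wright}, who evaluated \eqref{etadef} directly for the groups $Z\cdot D^*_{4n}$, using the reciprocity laws of Rademacher and Dedekind.

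Our proof, in Section~\ref{eta_section}, treats all six families at once and uses only the addition and multiplication formulas for the cotangent. These are standard tools in the theory of Dedekind sums, see \cite{Dieter,HZ}, and the device of sorting the elements of a polyhedral group by their poles is classical.

\subsection{Self-dual deformations}
On a compact self-dual orbifold $(M,g)$, the conformal Killing operator and the linearization of $\mathcal{W}^-$ form an elliptic complex
\begin{align}
\label{complex}
C^\infty(T^*M)\longrightarrow C^\infty(S^2_0T^*M)\longrightarrow C^\infty(S^2_0\Lambda^2_-),
\end{align}
with index $Ind(M,g)=\dim H^0-\dim H^1+\dim H^2$. Suppose that $M$ has a single singular point, with orbifold group $\Gamma$. By Kawasaki's theorem, recalled in Section~\ref{kawasaki},
\begin{align}
\label{Ndef}
Ind(M,g)=\frac12\big(15\chi_{top}(M)-29\tau_{top}(M)\big)+N(\Gamma),
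\end{align}
where $N(\Gamma)$ depends only on $\Gamma$. As in \cite{LV16}, put $b_\Gamma=2+\lfloor m/h\rfloor$. The central curve in the minimal resolution of $\CC^2/\Gamma$ has self-intersection $-b_\Gamma$ \cite{Brieskorn}, although we shall not need this.

\begin{theorem}[Lock--Viaclovsky]
\label{index_theorem}
For every $\Gamma$ in Table~\ref{groups},
\begin{align}
\label{Nformula}
N(\Gamma)=-4b_\Gamma+\mathcal{B}_\Gamma,\qquad
N(\overline{\Gamma})=-N(\Gamma)-\begin{cases}11&\Gamma\subset\SU(2)\\13&\Gamma\not\subset\SU(2),\end{cases}
\end{align}
where $\mathcal{B}_\Gamma$ is as follows, the values being listed in the order of the residues:
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|l|c|l|}
\hline
\Gamma&\mathcal{B}_\Gamma&\text{\rm Congruences}\\\hline\hline
Z\cdot D^*_{4n},\ \mathfrak{I}^2_{m,n}&5+4n&m\equiv1\bmod n\\
&7-N(L(m,n))&m\not\equiv1\bmod n\\\hline
Z\cdot T^*&21,\ 5&m\equiv1,5\bmod 6\\\hline
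\mathfrak{I}^3_m&13&\\\hline
Z\cdot O^*&25,\ 17,\ 9,\ 1&m\equiv1,5,7,11\bmod 12\\\hline
Z\cdot I^*&29,\ 17,\ 21,\ 17&m\equiv1,7,11,13\bmod 30\\
&9,\ 5,\ 9,\ -3&m\equiv17,19,23,29\bmod 30\\\hline
\end{array}
\]
\end{theorem}

The binary polyhedral cases are due to Viaclovsky \cite{Via}, and the cyclic groups were handled in \cite{LV15} by evaluating Kawasaki's sum. The proof of the general case in \cite{LV16} goes through the Bochner--K\"ahler metrics on $\CP^2_{(1,1,2m)}$. It uses Honda's twistorial description of $H^1$ as a $\U(2)$-module \cite{Honda}, a vanishing theorem for $H^2$ \cite{LM}, and a separate character computation for each family. In Section~\ref{index_section} we return to Kawasaki's sum, as in \cite{LV15}. The point is that its summand is, up to a constant, $K(\gamma)$ times a weight which is unchanged when $\gamma$ is multiplied by a scalar. The computation of the eta invariant therefore applies to it as well.

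\begin{remark}
\label{corrections}
We quote \cite{LV16} from its arXiv version of January 2015, and have not compared the journal version. The statements above correct the former in two places.

First, the entries for $\mathcal{A}_\Gamma$ are printed there with the opposite sign, although the proof given there leads to \eqref{etaformula}. As a check, the elements of $T^*$ of orders $2,3,4,6$ contribute $0,-\frac83,-6,-24$ to the sum in \eqref{etadef}. Hence $\eta(S^3/T^*)=-\frac{49}{36}=\frac1{12}-1-\frac49$.

Second, the constants $11$ and $13$ in \eqref{Nformula} are printed there as $6$ and $7$. The argument given there takes the topological term in \eqref{Ndef} for $S^4/\Gamma$ to be $8$, whereas it is $15$. The constant $11$ agrees with \cite{Via}, where the two orientations of a non-cyclic singularity of type $D_k$ or $E_k$ are shown to contribute $4k-11$ and $-4k$.
\end{remark}

\section{Background}

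\subsection{Group actions and the Hopf fibration}
\label{hopf}
Let $\Gamma$ be a group from Table~\ref{groups}. It acts on the base $\CP^1=S^2$ of the Hopf fibration with kernel $Z$, and $G=\Gamma/Z$ is the dihedral, tetrahedral, octahedral or icosahedral rotation group, of order $2h$. Each $g\neq1$ in $G$ fixes exactly two points, its \emph{poles}. These are the eigenlines $\ell,\ell^\perp$ of any lift of $g$ to $\Gamma$. The poles fall into three orbits, with cyclic stabilizers $G_\ell$ of orders $p_1,p_2,p_3$. In the tetrahedral case, the two poles of a rotation of order $3$ are a vertex and the center of a face, so they lie in different orbits.

The pairs $(q_i,p_i)$ occur in \cite{LV16,LV19} as types of orbifold points. We need only the following property of them.

\begin{lemma}
\label{pole_lemma}
Let $\ell$ be a pole in the $i$th orbit, and let $\gamma\in\Gamma$ act by $\lambda$ on $\ell$ and by $\mu$ on $\ell^\perp$. Then
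\[
\lambda^{2m}=(\mu/\lambda)^{-q_i},
\]
where for $\mathfrak{I}^3_m$ the last two orbits are numbered suitably.
\end{lemma}

\begin{proof}
Both $\mu/\lambda$ and $\lambda^{2m}$ are trivial on $Z$, so they define characters of $G_\ell$. The first is clearly faithful. So is the second: if $\lambda^{2m}=1$, then $\lambda^{-1}\gamma$ lies in $\Gamma$ and fixes $\ell$ pointwise, so it is the identity. Hence $\lambda^{2m}=(\mu/\lambda)^{-q}$ for a unique unit $q$ modulo $p_i$, which by conjugation depends only on the orbit of $\ell$.

If $p_i=2$, then $q\equiv1$. If $p_i>2$ and $\Gamma\neq\mathfrak{I}^3_m$, then by the definition of $\Gamma$ a generator of $G_\ell$ has a lift in $\Gamma\cap\SU(2)$. For this lift $\mu/\lambda=\lambda^{-2}$, so $q\equiv m$. Finally, let $\Gamma=\mathfrak{I}^3_m$ and $p_i=3$. At the opposite pole the relation reads $\mu^{2m}=(\lambda/\mu)^{-q^\perp}$. Dividing one relation by the other gives $q+q^\perp\equiv2m\equiv0\bmod3$, so $\{q,q^\perp\}=\{1,2\}$.
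\end{proof}

\subsection{Trigonometric identities}
We use four classical identities, valid wherever their terms are defined:
\begin{align}
\label{add}
1+\cot x\cot y&=\cot(y-x)\cot x+\cot(x-y)\cot y,\\
\label{mult}
\frac1d\sum_{k=0}^{d-1}\cot\Big(x+\frac{\pi k}{d}\Big)&=\cot(dx),\\
\label{square}
\frac1d\sum_{k=1}^{d-1}\cot^2\frac{\pi k}{d}&=\frac{(d-1)(d-2)}{3d},\\
\label{eis}
\frac1d\sum_{k=1}^{d-1}\sin\frac{2\pi ak}{d}\cot\frac{\pi k}{d}&=1-\frac{2a}{d}\qquad(a=1,\dots,d-1).
\end{align}
The first is the addition formula, and the second is the logarithmic derivative of $\sin(dx)=2^{d-1}\prod_k\sin(x+\pi k/d)$. For the third, differentiate the second, move the term $k=0$ to the right, and let $x\to0$. The fourth, due to Eisenstein, is needed only for Theorem~\ref{index_theorem}. It follows by induction on $a$ from
\[
\big(\sin(2a+2)x-\sin2ax\big)\cot x=\cos(2a+2)x+\cos2ax.
\]

\subsection{The orbifold index theorem}
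\label{kawasaki}
Let $(M,g)$ be a compact self-dual orbifold with a single singular point, of type $\Gamma$. Kawasaki's theorem \cite{Kawasaki} for the complex \eqref{complex} states that
\begin{align}
\label{kaw}
Ind(M,g)=\frac12(15\chi_{orb}-29\tau_{orb})+\frac1{|\Gamma|}\sum_{\gamma\neq1}\frac{s(\gamma)}{\det(1-\gamma)}.
\end{align}
Here $s$ is the character of the virtual representation $\RR^4-S^2_0\RR^4+S^2_0\Lambda^2_-$, and the determinant is taken on $\RR^4$. The numbers $\chi_{orb}$ and $\tau_{orb}$ are the integrals of the Euler and signature forms, and they satisfy
\begin{align}
\label{orbtop}
\chi_{orb}=\chi_{top}(M)-\frac{|\Gamma|-1}{|\Gamma|},\qquad\tau_{orb}=\tau_{top}(M)+\eta(S^3/\Gamma);
\end{align}
see \cite{Hitchin}. These general formulas are collected in \cite[Section 2]{LV15}, with \eqref{kaw} written for the opposite orientation. They also underlie the proof in \cite{LV16}.

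\section{Eta invariants}
\label{eta_section}

We first evaluate a weighted form of the sum \eqref{etadef}. Theorem~\ref{eta_theorem} is the case of constant weight.

\subsection{A weighted cotangent sum}
Let $w$ be an even $2\pi$-periodic function. Write $w(\gamma)=w(\theta_2-\theta_1)$, and set
\[
\eta_w(\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\neq1}w(\gamma)K(\gamma).
\]
For $\Gamma$ in Table~\ref{groups}, the function $w$ descends to $G=\Gamma/Z$. Let $\langle w\rangle$ be its mean over $G$.

\begin{proposition}
\label{main_prop}
For every $\Gamma$ in Table~\ref{groups},
\[
\eta_w(\Gamma)=\frac{4m^2+2}{3|\Gamma|}\,w(0)-\langle w\rangle-\sum_{i=1}^3\frac1{p_i}\sum_{k=1}^{p_i-1}w\Big(\frac{2\pi k}{p_i}\Big)\cot\frac{\pi k}{p_i}\cot\frac{\pi q_ik}{p_i}.
\]
\end{proposition}

\begin{proof}
For a coset $g\in\Gamma/Z$, put $F(g)=1+\frac1{2m}\sum_{\gamma\in g,\,\gamma\neq1}K(\gamma)$, so that
\begin{align}
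\label{cosets}
\eta_w(\Gamma)+\langle w\rangle=\frac1{|G|}\sum_{g\in G}w(g)F(g).
\end{align}
By \eqref{square}, $F(1)=(4m^2+2)/(6m)$, which accounts for the first term.

Let $g\neq1$, and choose a lift with eigenvalues $e^{i\theta_1}$ on $\ell$ and $e^{i\theta_2}$ on $\ell^\perp$. The $2m$ lifts of $g$ are obtained by adding the same multiple of $\pi/m$ to both angles, which does not change $\theta_2-\theta_1$. Apply \eqref{add} to each lift, and average using \eqref{mult} with $d=2m$:
\[
F(g)=\cot\frac{\theta_2-\theta_1}{2}\cot(m\theta_1)+\cot\frac{\theta_1-\theta_2}{2}\cot(m\theta_2).
\]
There is one term for each pole of $g$, the first for $\ell$ and the second for $\ell^\perp$. If $\ell$ lies in the $i$th orbit, then $\theta_2-\theta_1=2\pi k/p_i$ for some integer $k$, and $m\theta_1\equiv-\pi q_ik/p_i\bmod\pi$ by Lemma~\ref{pole_lemma}. The term for $\ell$ is therefore
\[
-\cot\frac{\pi k}{p_i}\cot\frac{\pi q_ik}{p_i}.
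\]
Now collect the terms of \eqref{cosets} by poles. As $g$ runs through $G_\ell\setminus\{1\}$, $k$ runs through the nonzero residues modulo $p_i$, and the $i$th orbit contains $|G|/p_i$ poles. This gives the double sum.
\end{proof}

\subsection{Proof of Theorem \ref{eta_theorem}}
Formula \eqref{etaformula} is Proposition~\ref{main_prop} with $w=1$. Conjugation by a reflection replaces $(\theta_1,\theta_2)$ by $(\theta_1,-\theta_2)$, and hence $K$ by $-K$. Thus $\eta(S^3/\overline{\Gamma})=-\eta(S^3/\Gamma)$, and likewise $\eta(-q,p)=-\eta(q,p)$. Together with \eqref{square}, this gives
\begin{align}
\label{small}
\eta(1,2)=0,\quad\eta(\pm1,3)=\pm\tfrac29,\quad\eta(\pm1,4)=\pm\tfrac12,\quad\eta(\pm1,5)=\pm\tfrac45.
\end{align}
Also $\eta(\pm2,5)=0$, because interchanging the two coordinates takes $L(2,5)$ to $L(-2,5)$. Adding these values according to Table~\ref{groups} yields the listed values of $\mathcal{A}_\Gamma$.\qed

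\section{Self-dual deformations}
\label{index_section}

We first express $N(\Gamma)$ through a weighted cotangent sum, and then apply Proposition~\ref{main_prop}.

\subsection{The correction term}
Let $t$ and $t_\pm=1+2\cos(\theta_1\pm\theta_2)$ be the traces of $\gamma$ on $\RR^4$ and on $\Lambda^2_\pm$. Then $t_--t_+=4\sin\theta_1\sin\theta_2$, and
\begin{align}
\label{dets}
\det(1\pm\gamma)=4(1\pm\cos\theta_1)(1\pm\cos\theta_2)=2\pm2t+t_++t_-.
\end{align}
The half-angle formulas for the cotangent therefore give
\begin{align}
\label{Kids}
K\det(1-\gamma)=t_--t_+,\qquad K\,(t_--t_+)=\det(1+\gamma).
\end{align}

\begin{lemma}
For every finite $\Gamma\subset\SO(4)$ acting freely on $S^3$,
\begin{align}
\label{Nsum}
N(\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\neq1}\big((t_--15)K-8\big).
\end{align}
\end{lemma}

\begin{proof}
We have $S^2_0\RR^4=\Lambda^2_+\otimes\Lambda^2_-$ and $\Lambda^2_-\otimes\Lambda^2_-=S^2_0\Lambda^2_-\oplus\Lambda^2_-\oplus\RR$. So, by \eqref{dets},
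\[
s=t-t_+t_-+(t_-^2-t_--1)=\big(t_--\tfrac12\big)(t_--t_+)-\tfrac12\det(1-\gamma).
\]
By \eqref{Kids}, the summand in \eqref{kaw} is $(t_--\frac12)K-\frac12$. By \eqref{orbtop}, passing from $\chi_{orb},\tau_{orb}$ to $\chi_{top},\tau_{top}$ adds $-\frac{15}2-\frac{29}2K$ to it.
\end{proof}

From now on, let $w(\delta)=2-2\cos\delta$. Then $w(\gamma)=3-t_-$, and \eqref{Nsum} reads
\begin{align}
\label{Neta}
N(\Gamma)=-8+\frac8{|\Gamma|}-12\,\eta(S^3/\Gamma)-\eta_w(\Gamma).
\end{align}
Note that $w(0)=0$ and $w(\delta)\cot(\delta/2)=2\sin\delta$.

\subsection{Proof of Theorem \ref{index_theorem}}
Let $\Gamma$ be a group from Table~\ref{groups}. The image of $\gamma$ in $G\subset\SO(3)$ is a rotation through $\theta_2-\theta_1$, so it has trace $t_-$. Being non-cyclic, $G$ fixes no nonzero vector of $\RR^3$. Hence $t_-$ has mean $0$, and $\langle w\rangle=3$.

\medskip
\noindent\textbf{Reversal of orientation.}
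Conjugation by a reflection negates $K$ and interchanges $t_+$ and $t_-$. By \eqref{Nsum} and \eqref{Kids},
\[
N(\Gamma)+N(\overline{\Gamma})=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\big(\det(1+\gamma)-16\big),
\]
where we have included $\gamma=1$ because its term vanishes. Since $t$ and $t_-$ have mean $0$, \eqref{dets} shows that this is $-14$ plus the mean of $t_+=1+2\,{\rm Re}\det_{\CC}\gamma$. That mean is $3$ if $\Gamma\subset\SU(2)$, and $1$ otherwise. This proves the second formula in \eqref{Nformula}.

\medskip
\noindent\textbf{A uniform formula.}
For a unit $q$ modulo $p$, let $q'\in\{1,\dots,p-1\}$ be its inverse. Substituting $q'k$ for $k$ and using \eqref{eis}, we find
\[
\frac1p\sum_{k=1}^{p-1}2\sin\frac{2\pi k}{p}\cot\frac{\pi qk}{p}=2-\frac{4q'}{p}.
\]
Proposition~\ref{main_prop} thus gives $\eta_w(\Gamma)=-9+4\sum_iq_i'/p_i$. Insert this and \eqref{etaformula} into \eqref{Neta}, and use $|\Gamma|=4mh$:
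\begin{align}
\label{uniform}
N(\Gamma)=13-\frac{4m}{h}+\sum_{i=1}^3\nu(q_i,p_i),\qquad\nu(q,p)=12\,\eta(q,p)-\frac{4q'}{p}.
\end{align}
Let $r$ be the remainder of $m$ on division by $h$. Since $m/h=b_\Gamma-2+r/h$ and $\nu(1,2)=-2$, we obtain $N(\Gamma)=-4b_\Gamma+\mathcal{B}_\Gamma$ with
\begin{align}
\label{B}
\mathcal{B}_\Gamma=19-\frac{4r}{h}+\nu(q_2,p_2)+\nu(q_3,p_3).
\end{align}

\medskip
\noindent\textbf{The values of $\mathcal{B}_\Gamma$.}
By \eqref{small} and $\eta(\pm2,5)=0$, we have
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|cccccccc}
(q,p)&(1,3)&(2,3)&(1,4)&(3,4)&(1,5)&(2,5)&(3,5)&(4,5)\\\hline
\nu(q,p)&\frac43&-\frac{16}3&5&-9&\frac{44}5&-\frac{12}5&-\frac85&-\frac{64}5
\end{array}
\]
Substitution in \eqref{B} gives all the entries with $p_2=3$. For example, $\mathfrak{I}^3_m$ has $\mathcal{B}_\Gamma=19-2+\frac43-\frac{16}3=13$, and $Z\cdot I^*$ with $r=7$ has $\mathcal{B}_\Gamma=19-\frac{14}{15}+\frac43-\frac{12}5=17$.

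For the two dihedral families, \eqref{B} becomes
\begin{align}
\label{Bdihedral}
\mathcal{B}_\Gamma=17+12\,\eta(r,n)-\frac{4(r+r')}{n}.
\end{align}
If $r=1$, this equals $5+4n$ by \eqref{square}. If $r>1$, it equals $7-N(L(r,n))$, because
\begin{align}
\label{Ncyclic}
N(L(r,n))=-10-12\,\eta(r,n)+\frac{4(r+r')}{n}.
\end{align}
Formula \eqref{Ncyclic} is due to Lock and Viaclovsky \cite{LV15}, and we include a proof for completeness. Multiplying \eqref{add} by $w$ gives
\[
w\cdot(1+K)=2\sin(\theta_2-\theta_1)\cot\frac{\theta_1}2+2\sin(\theta_1-\theta_2)\cot\frac{\theta_2}2,
\]
which also holds when $\theta_1\equiv\theta_2\bmod 2\pi$, as both sides then vanish. Sum over the nontrivial elements of $L(r,n)$, writing $(\theta_1,\theta_2)=\frac{2\pi k}n(1,r)$ in the first term and $\frac{2\pi k}n(r',1)$ in the second. As $1<r<n$, the mean of $w$ over $L(r,n)$ is $2$, and \eqref{eis} applies with $a=r-1$ and with $a=r'-1$. Thus
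\[
2+\eta_w(L(r,n))=4-\frac{4(r+r'-2)}{n},
\]
and \eqref{Neta} gives \eqref{Ncyclic}.\qed

\end{document}
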